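# A short proof of the Martin and relative Fatou theorems for truncated stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Song proved that, for a truncated stable process, the Martin boundary and the minimal Martin boundary of a bounded roughly connected κ-fat open set coincide with its Euclidean boundary. They also proved a relative Fatou theorem. We give short proofs of both theorems, in full generality, from textbook properties of Lévy processes. No Harnack inequality, boundary Harnack principle, Green function estimate, abstract Martin theory or result about stable processes is assumed.

## 1. Introduction

Let $d\ge2$, $0<\alpha<2$ and $a>0$. Let $Y$ be the symmetric pure-jump Lévy process in $\mathbb R^d$ with Lévy density
$$j(y)=a|y|^{-d-\alpha}1_{\{|y|<1\}}.$$
For a bounded open set $U$ put $\tau_U=\inf\{t\ge0:Y_t\notin U\}$ and
$$H_Uf(x)=\mathbb E_xf(Y_{\tau_U}),\qquad G_Uf(x)=\mathbb E_x\int_0^{\tau_U}f(Y_t)\,dt,\qquad s_U(x)=\mathbb E_x\tau_U .$$

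Throughout, $D$ is a nonempty bounded open set with two properties.

* It is *roughly connected*: any two points of $D$ are joined by a finite chain of points of $D$ with steps shorter than $1$. This is equivalent to the definition by components in [KS2].
* It is *κ-fat*, where $0<\kappa\le1/2$: for $z\in\partial D$ and all small $r$, the set $D\cap B(z,r)$ contains a ball of radius $\kappa r$.

A finite, locally integrable Borel function $u$ on $\mathbb R^d$ is *harmonic* in $D$ if $u=H_Uu$ for all open $U\Subset D$. Let $\mathcal H$ be the cone of nonnegative harmonic functions that vanish off $D$.

Write $G=G_D$, $s=s_D$ and $\delta(x)=\operatorname{dist}(x,D^c)$, and let $G(x,y)$ be the Green function. Fix $x_0\in D$ and put
$$g=G(\cdot,x_0),\qquad M(x,y)=G(x,y)/g(y)\quad(y\in D\setminus\{x_0\}).$$

**Theorem 1 (Martin boundary).**

(a) *For each $z\in\partial D$, the limit $M(\cdot,z)=\lim_{D\ni y\to z}M(\cdot,y)$ exists locally uniformly in $D$ and in $L^1(D)$. It belongs to $\mathcal H$, and it is continuous in $z$ in both senses.*

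(b) *The map $\mu\mapsto M\mu=\int M(\cdot,z)\,\mu(dz)$ is a bijection from the finite positive measures on $\partial D$ onto $\mathcal H$.*

(c) *The functions $M(\cdot,z)$, $z\in\partial D$, are distinct and minimal. Hence the Martin compactification is $\overline D$, and both the Martin boundary and the minimal Martin boundary are $\partial D$.*

Let $\Gamma_\beta(z)=\{x\in D:|x-z|<\beta\delta(x)\}$. By fatness, $z\in\partial D$ is a limit point of this set when $\beta>(1-\kappa)/\kappa$.

**Theorem 2 (relative Fatou theorem).** *Let $h=M\nu\ne0$, and let $u\ge0$ be harmonic in $D$, not necessarily vanishing off $D$. Then $u$ has a greatest minorant $M\mu$ in $\mathcal H$. Write $\mu=\varphi\nu+\mu_s$ with $\mu_s\perp\nu$. For $\nu$-a.e. $z\in\partial D$,*
$$\lim_{\Gamma_\beta(z)\ni x\to z}\frac{u(x)}{h(x)}=\varphi(z)\qquad\text{for every }\beta>\frac{1-\kappa}{\kappa}.$$

### Previous work

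The identification of the boundary and the existence of the nontangential limits are due to Kim and Song [KS2, Theorems 4.10 and 5.16]. For stable processes in κ-fat sets they are due to Song and Wu [SW] and to Kim [K], respectively. The obstacle for $Y$ is that the boundary Harnack principle can fail in nonconvex domains [KS1].

Bogdan, Kulczycki and Kwaśnicki [BKK] treated stable processes in arbitrary open sets. Their approach was extended to large classes of jump processes in [JK], [KSV] and [GK]. These Martin boundary theorems require a strictly positive jump density, so they do not cover $Y$. The proof in [KS2] is the only one I know for the present setting.

That proof first compares $G$ with the stable Green function, using intrinsic ultracontractivity, the stable boundary Harnack principle and sharp stable Green function estimates. It then uses a Harnack inequality for $Y$, a growth lemma, a multiscale oscillation reduction, abstract Martin theory and the stable Martin representation. Its Fatou theorem also needs conditioned processes, a bound on their lifetimes, a zero–one law and a Harnack inequality with constant close to $1$.

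### What is new

The contribution is the proof, which imports none of those results. It rests on one observation. Near a boundary point $z$, a Green function is comparable to a mean exit time multiplied by a tail integral $\Lambda_r$, up to a *bounded* error in $\Lambda_r$. Fatness forces $\Lambda_r\to\infty$ as $r\to0$. Hence
$$\limsup_{y\to z}\frac{w(y)}{g(y)}\le C\liminf_{y\to z}\frac{w(y)}{g(y)}$$
for every linear combination $w$ of Green functions that is nonnegative *near* $z$, with $C$ independent of $w$. A single subtraction then shows that the Martin kernel converges.

The same estimates give Theorem 2. They also identify the limit for every $u$, whereas [KS2] identifies it when $u\in\mathcal H$ and $u/h$ is bounded. Two intermediate results of [KS2], the Green function comparison and the Hölder rate of convergence of $M$, are neither needed nor reproved.

Several ideas are borrowed:

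* The factorization into exit time and tail integral, the proof of (3) below, and the role of a divergent tail ("accessibility") come from [BKK], which builds on [SW].
* Supremum bounds like that of Lemma 1 appear in [BKK] and [GK].
* Ros-Oton and Serra [RS] apply boundary Harnack estimates with errors to locally nonnegative differences, within an iteration.
* Recovering $\mu$ from exit distributions follows [B].
* Obtaining nontangential limits by hitting interior balls is the classical method of [BD] and [HW], also used in [K] and [KS2].

## 2. Preliminaries

The constants $c,C>0$ may change from line to line. They depend only on $d,\alpha,a$ and, when they carry subscripts, on those subscripts and $D$. We write $\|f\|$ for the $L^1(\mathbb R^d)$ norm.

Since jumps are shorter than $1$, we may set harmonic functions equal to zero at distance more than $2$ from $D$. Thus they are integrable. A Borel function $v:\mathbb R^d\to[0,\infty]$ is called *superharmonic* if $v\ge H_Uv$ for all open $U\Subset D$. Fix open sets $x_0\in U_1\Subset U_2\Subset\cdots$ with union $D$.

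We use the following standard facts about symmetric Lévy processes with transition densities; see [BG], [S] and [IW]. Here $U\subset V$ are bounded open sets.

* **Exit times.** The function $s_V$ is bounded. By quasi-left-continuity, $\tau_{U_n}\uparrow\tau_D$ a.s.
* **Strong Markov property.** $H_UH_V=H_V$ and $G_V=G_U+H_UG_V$.
* **Symmetry and Hunt's formula.** The operator $G_U$ has a symmetric kernel $G_U(x,y)\in[0,\infty]$ that vanishes off $U\times U$, and
$$G_V(x,y)=G_U(x,y)+H_U[G_V(\cdot,y)](x)\qquad(y\notin\partial U).$$
The function $G(\cdot,y)$ is superharmonic, and $\|G(\cdot,y)\|=s(y)$.
* **Ikeda–Watanabe formula.** If $f\ge0$ vanishes on $\overline U$, then $H_Uf=G_U(j*f)$ on $U$.
* **Dynkin's formula.** For $\eta\in C_b^2$ we have $H_U\eta-\eta=G_UL\eta$, where
$$L\eta(x)=\tfrac12\int\big(\eta(x+y)+\eta(x-y)-2\eta(x)\big)j(y)\,dy.$$

Given a centre $z\in\mathbb R^d$, write
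$$B_r=B(z,r),\qquad D_r=D\cap B_r,\qquad H_r=H_{D_r},\qquad s_r=s_{D_r},$$
$$\Lambda_r(f)=\int_{|y-z|>r}\frac{|f(y)|}{|y-z|^{d+\alpha}}\,dy\ \le\ r^{-d-\alpha}\|f\| .$$
For $r\le1/4$, open $U\subset B_r$, $x\in U$ and $f\ge0$, we have
$$H_Uf(x)\ge c\,s_U(x)\,\Lambda_r(f1_{B_{1/2}}),\tag{1}$$
$$H_U(f1_{B_t^c})(x)\le C\Big(\frac t{t-r}\Big)^{d+\alpha}s_U(x)\,\Lambda_t(f)\qquad(t>r),\tag{2}$$
$$\mathbb P_x(Y_{\tau_U}\notin B_r)\le Cr^{-\alpha}s_U(x)\qquad(x\in B_{r/2}).\tag{3}$$

The first two follow from the Ikeda–Watanabe formula. Indeed, let $w\in B_r$. If $r<|y-z|<1/2$, then $|y-w|\le2|y-z|<1$. If $|y-z|\ge t$, then $|y-w|\ge(1-r/t)|y-z|$.

For (3), apply Dynkin's formula to a rescaled smooth cutoff $0\le\eta\le1$ that equals $0$ on $B_{r/2}$ and $1$ off $B_r$. It satisfies $|L\eta|\le C\int(1\wedge|y|^2/r^2)j(y)\,dy\le Cr^{-\alpha}$.

Taking $U=B_r$ in (1) and (3), with $f=1$, gives
$$s_{B_r}\le Cr^\alpha,\qquad\text{and}\qquad s_{B_r}\ge cr^\alpha\ \text{ on }B_{r/2}.\tag{4}$$

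## 3. Three lemmas

Let $\mathcal R(z,\rho)$ be the class of integrable functions $u$ that vanish on $B_\rho\setminus D$ and satisfy $u=H_\rho u$ on $D_\rho$. For signed $u$, the expectation must converge absolutely. By the strong Markov property, this class grows as $\rho$ decreases.

It contains $G(\cdot,y)$ when $\rho<|y-z|$. The value at the pole is irrelevant, since the exit distribution has a density off $\overline{B_\rho}$. It also contains every function harmonic in $D$ when $\rho<\delta(z)$. Put $r_0=1/24$.

**Lemma 1 (upper bound).** *Let $r\le r_0$, and let $u\in\mathcal R(z,3r)$ be either nonnegative or bounded on $B_{3r}$. Then*
$$|u|\le Cr^\alpha\Lambda_r(u)\ \text{ on }B_{2r},\qquad |u|\le Cs_r\Lambda_r(u)\ \text{ on }D_{r/2}.$$

*Proof.* A nonnegative $u$ is the increasing limit of the bounded functions $H_{3r}(u\wedge n)\in\mathcal R(z,3r)$. So we may assume that $m(t)=\sup_{B_t}|u|$ is finite for $t\le3r$.

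Let $2r\le t<t'\le3r$ and $b=(t+t')/2$. Take $x\in D_t$, put $\rho=b-|x-z|>t'-b$, and write $x-z=|x-z|e$ with $|e|=1$. Then $B(x,\rho)\subset B_b$, while $B(x+3\rho e,\rho)$ lies outside $B_{t'}$ and inside $B(x,1/2)$.

By (1) and (4) with centre $x$, the process exits the first of these two balls into the second with probability at least $c$. Hence
$$\mathbb P_x(Y_{\tau_{D_b}}\in B_{t'}\setminus B_b)\le\theta$$
for some $\theta=\theta(d,\alpha,a)<1$. Since $u(x)=H_bu(x)$ and $u=0$ on $B_b\setminus D$, (2) and (4) give
$$m(t)\le\theta\,m(t')+C\Big(\frac r{t'-t}\Big)^{d+\alpha}r^\alpha\Lambda_r(u).$$
Choose $q\in(0,1)$ with $\theta q^{-d-\alpha}<1$, and apply this along $t_k=(3-q^k)r$, $k\ge0$. The errors form a convergent geometric series, and $\theta^km(3r)\to0$. Thus $m(2r)\le Cr^\alpha\Lambda_r(u)$.

For $x\in D_{r/2}$, (2) and (3) now give
$$|u(x)|\le m(2r)\,\mathbb P_x(Y_{\tau_{D_r}}\notin B_r)+H_r(|u|1_{B_{2r}^c})(x)\le Cs_r(x)\Lambda_r(u).\qquad\square$$

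Applying the second bound to $G(\cdot,y)$, with centre $x$, gives
$$G(x,y)\le C_\varepsilon\,s(x)s(y)\qquad\text{if }|x-y|\ge\varepsilon.\tag{5}$$

**Lemma 2 (limits of ratios).** *Let $z\in\overline D$, and let $u,v\in\mathcal R(z,\rho_0)$ be nonnegative. Suppose that $\Lambda_r(v)\to\infty$ as $r\to0$. Then for all small $r$,*
$$v\ge c\,s_r\Lambda_r(v)\quad\text{on }D_r.\tag{6}$$
*Moreover, $\sup_{D_r}u/v$ and $\inf_{D_r}u/v$ tend to the same finite limit as $r\to0$.*

*Proof.* By Lemma 1, $u$ and $v$ are bounded near $z$. Let $\rho\le r_0$, and let $w\in\mathcal R(z,\rho)$ be bounded and nonnegative on $B_\rho$, with any sign elsewhere. For $r\le\rho/3$, apply (1) to $w1_{B_\rho}$ and (2) to $|w|1_{B_\rho^c}$. This gives
$$w=H_rw\ge s_r\big(c\Lambda_r(w)-C\Lambda_\rho(w)\big)\quad\text{on }D_r.\tag{7}$$
Taking $w=v$ proves (6).

Now let $r$ be small and $y,y'\in D_{r/2}$. Then
$$\frac{w(y)}{v(y)}\le C\frac{\Lambda_r(w)}{\Lambda_r(v)}\le C\frac{w(y')}{v(y')}+C\frac{\Lambda_\rho(w)}{\Lambda_r(v)}.$$
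The first inequality uses Lemma 1 for $w$ and (6). The second uses (7) and Lemma 1 for $v$. The last term tends to $0$ as $r\to0$. So $w/v$ is bounded near $z$, and
$$\lim_{r\to0}\,\sup_{D_r}\frac wv\le C\lim_{r\to0}\,\inf_{D_r}\frac wv,\tag{8}$$
where $C$ does not depend on $w$ or $\rho$.

In particular, $\ell=\lim_{r\to0}\inf_{D_r}u/v$ is finite. For $\varepsilon>0$, the function $w=u-(\ell-\varepsilon)v$ is nonnegative on some $B_\rho$. By (8),
$$\lim_{r\to0}\sup_{D_r}u/v\le\ell-\varepsilon+C\varepsilon .$$
Let $\varepsilon\to0$. $\square$

Taking $z\in D$ and $v=1_{B(z,2)}$ shows that nonnegative harmonic functions are continuous in $D$. It also shows that $G(\cdot,y)$ is continuous in $D\setminus\{y\}$.

The assumptions on $D$ enter through the next lemma.

**Lemma 3 (the tail diverges).** *Let $v$ be integrable, superharmonic and not a.e. zero on $D$. Then $v\ge c_v\delta^\alpha$ on $D$. For every centre $z\in\partial D$, we have $\Lambda_r(v)\to\infty$ as $r\to0$.*

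*Proof.* Since $j\ge a$ on the unit ball, the Ikeda–Watanabe formula and (4) give
$$v(x)\ge c\rho^\alpha\int_{\rho<|y-x|<1-\rho}v(y)\,dy\qquad\big(x\in D,\ \rho<\delta(x)\wedge\tfrac14\big).\tag{9}$$
The function $I(x)=\int_{B(x,1)}v$ is continuous and is positive somewhere in $D$. If $x\in D$ and $I(x)>0$, then $v>0$ near $x$ by (9), and hence $I>0$ on $B(x,1)$. By rough connectedness, $I>0$ on $\overline D$.

Since $v$ is integrable, there is $\rho_1\in(0,1/4)$ such that the integral in (9) is at least $\frac12\min_{\overline D}I$ for all $x\in D$ and $\rho\le\rho_1$. Taking $\rho=\rho_1\wedge(\delta(x)/2)$ proves the first claim.

By fatness, for small $r$ the set $D_r$ contains a ball of radius $\kappa r/2$ on which $\delta\ge\kappa r/2$. So $\int_{D_r}\delta(y)^\alpha|y-z|^{-d-\alpha}dy$ does not tend to $0$ with $r$. Therefore
$$\int_D\frac{\delta(y)^\alpha}{|y-z|^{d+\alpha}}\,dy=\infty,\tag{10}$$
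which proves the second claim. $\square$

## 4. Proof of Theorem 1

### (a) The Martin kernel

Fix the centre $z\in\partial D$. By Lemma 3, $g>0$ on $D$ and $\Lambda_r(g)\to\infty$. Lemma 2, with $u=G(\cdot,x)$ and $v=g$, shows that $M(x,y)$ has a finite limit $M(x,z)$ as $y\to z$. Clearly $M(x_0,z)=1$, and $M(\cdot,z)=0$ off $D$.

*Convergence in $L^1$.* For a Borel set $A\subset D$, put $f=G1_A$, so that $\|f\|\le|A|\sup s$. The function $H_{3r}f$ belongs to $\mathcal R(z,3r)$ and is at most $f$. By Lemma 1,
$$f\le s_{3r}+H_{3r}f\le s_{3r}\big(1+Cr^{-d-\alpha}|A|\sup s\big)\quad\text{on }D_{r/2}.$$
Divide by $g$ and use (6) with radius $3r$. For small $r$ and $y\in D_{r/2}$,
$$\int_AM(x,y)\,dx=\frac{f(y)}{g(y)}\le C\,\frac{1+r^{-d-\alpha}|A|\sup s}{\Lambda_{3r}(g)}.$$
The right side is small if first $r$ and then $|A|$ is small. So the functions $M(\cdot,y_k)$ are uniformly integrable along any sequence $y_k\to z$. Vitali's theorem gives convergence in $L^1$.

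*The remaining claims.* Lemma 1, applied at interior centres to $M(\cdot,y)-M(\cdot,y')$, shows that the convergence is also locally uniform. For $U\Subset U'\Subset D$, the Ikeda–Watanabe formula gives, for any $f$,
$$H_U|f|\le\sup_{U'}|f|+C_{U,U'}\|f\|\quad\text{on }U.$$
So the identity $M(\cdot,y)=H_UM(\cdot,y)$, valid for $y\notin\overline U$, passes to the limit. Hence $M(\cdot,z)\in\mathcal H$. Continuity in $z$ follows because each $M(\cdot,z')$, $z'\in\partial D$, is approximated by $M(\cdot,y)$ with $y\in D$ arbitrarily close to $z'$.

### (b) The representation

By (a) and Tonelli's theorem, $M\mu\in\mathcal H$ for every finite measure $\mu$ on $\partial D$.

*Uniqueness.* Let $\omega_n$ be the law of $Y_{\tau_{U_n}}$ under $\mathbb P_{x_0}$. Then
$$\int s\,d\omega_n=s(x_0)-s_{U_n}(x_0)\to0 .$$
Dividing (5) by $g(y)$ and letting $y\to z$ gives $M(x,z)\le C_\varepsilon\|M(\cdot,z)\|\,s(x)$ for $|x-z|>\varepsilon$. So the probability measures $M(x,z)\,\omega_n(dx)$ converge weakly to the point mass at $z$. By bounded convergence,
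$$M\mu(x)\,\omega_n(dx)\to\mu\quad\text{weakly on }\overline D.\tag{11}$$
Thus $M\mu$ determines $\mu$.

*Existence.* This is Martin's classical argument. Let $h\in\mathcal H$ and $P_th(x)=\mathbb E_x[h(Y_t);t<\tau_D]$. For $x\in U_n$, the Markov property gives
$$\mathbb E_x[h(Y_t);t<\tau_{U_n}]=\mathbb E_x[h(Y_{\tau_{U_n}});t<\tau_{U_n}].$$
The right side is at most $h(x)$ and tends to $h(x)$ as $t\to0$. Hence $P_th\le h$ and $P_th\to h$.

Also $Gh<\infty$, by (5) and because $h$ is integrable and locally bounded in $D$. So the functions $f_k=k(h-P_{1/k}h)\ge0$ satisfy
$$h\ge Gf_k=k\int_0^{1/k}P_th\,dt\to h .$$

Let $K\subset U\Subset D$, with $K$ compact and $U$ open. By dominated convergence, $G_Uf_k=Gf_k-H_UGf_k$ tends to $h-H_Uh=0$, both pointwise and in $L^1$. Now $\|G_Uf_k\|=\int s_Uf_k$, and $\inf_Ks_U>0$ by (4). Therefore $\|1_Kf_k\|\to0$. Using (5), we obtain
$$G(1_Kf_k)\le G_Uf_k+\sup_{U^c}G(1_Kf_k)\to0\quad\text{pointwise}.\tag{12}$$

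The measures $\mu_k(dy)=g(y)f_k(y)\,dy$ have mass $Gf_k(x_0)\le h(x_0)$. Along a subsequence, they converge weakly on $\overline D$ to a measure $\mu$. By (12) at $x_0$, this measure is carried by $\partial D$.

Fix $x\in D$. Take a continuous $\chi:\overline D\to[0,1]$ that equals $0$ near $x$ and $x_0$ and equals $1$ near $\partial D$. Then $\chi M(x,\cdot)$ is continuous on $\overline D$, and by (12),
$$h(x)=\lim_kG(\chi f_k)(x)=\lim_k\int\chi(y)M(x,y)\,\mu_k(dy)=M\mu(x).$$

### (c) Minimality

Distinct point masses give distinct functions, by (b). Suppose $h\in\mathcal H$ and $h\le M(\cdot,z)$. By (b), the measures representing $h$ and $M(\cdot,z)-h$ add up to the point mass at $z$. So $h$ is a multiple of $M(\cdot,z)$.

Finally, the functions $M(x,\cdot)$ extend continuously to $\partial D$ and separate its points. These two properties characterize the Martin compactification. $\blacksquare$

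## 5. Proof of Theorem 2

For $x\in D$, let $Q_x$ be the closed ball with centre $x$ and radius $\delta(x)/10$. We begin with two observations.

First, if $v\ge0$ is harmonic in $D$, then
$$\sup_{Q_x}v\le C_v\inf_{Q_x}v\qquad\text{whenever }\delta(x)\le r_0.\tag{13}$$
A constant depending on $v$ will be enough. To prove (13), take centre $x$ and $r=\delta(x)/4$. For $y,y'\in Q_x$, Lemma 1, (1) and (4) give
$$v(y)\le Cr^\alpha\big(\Lambda_r(v1_{B_{1/2}})+\|v\|\big)\le C\big(v(y')+r^\alpha\|v\|\big).$$
By Lemma 3, $r^\alpha\le C_vv(y')$ unless $v\equiv0$ on $D$, in which case (13) is trivial.

Second, if $w$ is superharmonic and vanishes off $D$, then
$$H_{V'}w\le H_Vw\qquad\text{for open }V\subset V'\subset D.\tag{14}$$
Indeed, $w(Y_{\tau_{V'}})\le\liminf_nw(Y_{\tau_{V'\cap U_n}})$ a.s. This is because the times are eventually equal if $\tau_{V'}<\tau_D$, and the left side is zero otherwise. Fatou's lemma gives $H_{V'}w\le w$. Now apply $H_V$.

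**Lemma 4.** *Let $z\in\partial D$ and $\beta>1$. For all $x\in\Gamma_\beta(z)$ close enough to $z$,*
$$H_{D\setminus Q_x}[M(\cdot,z)](x_0)\ge c_\beta .$$

*Proof.* Take centre $z$, and put $Q=Q_x$, $r=\delta(x)/2$ and $R=4\beta r$. Then $Q\cap\overline{B_r}=\emptyset$, $Q\subset B(x,r/2)$ and $B(x,r)\subset D_R$.

When $x$ is close to $z$, (6) and (4) give $g\ge cr^\alpha\Lambda_R(g)$ on $Q$, and Lemma 1 gives $g\le CR^\alpha\Lambda_R(g)$ on $B_R$. Integrating these two bounds gives
$$\Lambda_r(g1_Q)\ge c_\beta\Lambda_R(g)\qquad\text{and}\qquad\Lambda_r(g)\le C_\beta\Lambda_R(g).$$
For $y\in D_{r/2}$, the strong Markov property, (1) and Lemma 1 therefore yield
$$H_{D\setminus Q}\,g(y)\ge H_r(g1_Q)(y)\ge c_\beta\,s_r(y)\Lambda_r(g)\ge c_\beta\,g(y).$$
By Hunt's formula and symmetry,
$$H_{D\setminus Q}\,g(y)=G(x_0,y)-G_{D\setminus Q}(x_0,y)=H_{D\setminus Q}[G(\cdot,y)](x_0).$$
Divide by $g(y)$ and let $y\to z$. The limit passes under the expectation, because $M(\cdot,y)\to M(\cdot,z)$ uniformly on $Q$ and all these functions vanish off $D$. $\square$

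**Lemma 5.** *Let $h=M\nu\ne0$, and let $v\ge0$ be harmonic in $D$ with $\int(v\wedge h)\,d\omega_n\to0$. Then, for $\nu$-a.e. $z$ and every $\beta>1$, $v(x)/h(x)\to0$ as $x\to z$ in $\Gamma_\beta(z)$.*

*Proof.* By Lemma 3, $h>0$ on $D$. Fix $\varepsilon\in(0,1)$ and put
$$V_n=U_n\cup\{x\in D:v(x)<\varepsilon h(x)\},\qquad F_n(z)=H_{V_n}[M(\cdot,z)](x_0).$$
The set $V_n$ is open, and $\varepsilon h\le v\wedge h$ off $V_n$. By (14),
$$\varepsilon\int F_n\,d\nu=\varepsilon H_{V_n}h(x_0)\le H_{V_n}(v\wedge h)(x_0)\le\int(v\wedge h)\,d\omega_n\to0 .$$
Hence $\inf_nF_n(z)=0$ for $\nu$-a.e. $z$.

Fix such a $z$ and any $\beta>1$, and choose $n$ with $F_n(z)<c_\beta$, the constant of Lemma 4. Let $x\in\Gamma_\beta(z)$ be close to $z$. By Lemma 4 and (14), $V_n$ is not contained in $D\setminus Q_x$. Since $Q_x$ misses $U_n$, it contains a point where $v<\varepsilon h$. By (13),
$$v(x)\le C_vC_h\,\varepsilon\,h(x).$$
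Let $\varepsilon\to0$ along a sequence. $\square$

*Proof of Theorem 2.* The function $u1_D$ is superharmonic, so $H_{U_n}(u1_D)$ decreases in $n$. Its limit belongs to $\mathcal H$, by dominated convergence, and dominates every minorant of $u$ in $\mathcal H$. Write this limit as $M\mu$. Then $p=u-M\mu$ is nonnegative and harmonic, and
$$\int_Dp\,d\omega_n=H_{U_n}(u1_D)(x_0)-M\mu(x_0)\to0.\tag{15}$$

Take $\varphi$ Borel and finite, and let $N$ be a $\nu$-null Borel set carrying $\mu_s$. Fix $\varepsilon>0$. For an integer $k\ge0$, put
$$A=\{k\varepsilon\le\varphi<(k+1)\varepsilon\}\setminus N,$$
and suppose $\nu(A)>0$. Define
$$\sigma=(\mu+k\varepsilon\nu)|_{\partial D\setminus A},\qquad v=p+M\sigma,\qquad h_A=M(\nu|_A)\le h .$$
Splitting $\mu-k\varepsilon\nu$ over $A$ and its complement gives
$$|u-k\varepsilon h|\le\varepsilon h+v.\tag{16}$$

For any continuous $\psi:\overline D\to[0,1]$, we have $v\wedge h_A\le p+\psi M\sigma+(1-\psi)h_A$ on $D$. By (11) and (15),
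$$\limsup_n\int(v\wedge h_A)\,d\omega_n\le\int\psi\,d\sigma+\int_A(1-\psi)\,d\nu .$$
The right side becomes arbitrarily small as $\psi$ approximates $1_A$ in $L^1(\sigma+\nu)$. So Lemma 5 applies to $v$ and $h_A$. Since $h_A\le h$, it shows that $v/h\to0$ in every $\Gamma_\beta(z)$, for $\nu$-a.e. $z\in A$. For these $z$, (16) gives
$$\limsup_{\Gamma_\beta(z)\ni x\to z}\Big|\frac{u(x)}{h(x)}-\varphi(z)\Big|\le2\varepsilon\qquad\text{for every }\beta>\frac{1-\kappa}\kappa .$$
As $k$ varies, the sets $A$ cover $\nu$-almost all of $\partial D$. Let $\varepsilon\to0$ along a sequence. $\blacksquare$

## 6. Remarks

1. If $u\in\mathcal H$ and $u\le\lambda h$ for a constant $\lambda$, then Theorem 1(b), applied to $\lambda h-u$, gives $\mu\le\lambda\nu$. Hence $u=M(\varphi\nu)$. This is the recovery of $u$ from its boundary limits in [KS2, Theorem 5.18].

2. The proof of Theorem 1 uses fatness only through (10). So Theorem 1 holds for every bounded roughly connected open set that satisfies (10) at each boundary point. Both proofs also apply unchanged to any even Lévy density comparable to $|y|^{-d-\alpha}1_{\{|y|<1\}}$.
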